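\documentclass[aps,prresearch,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Limits of chaos suppression by a dynamical control parameter:\\
Exact threshold and optimal modulation in solvable ergodic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A chaotic system can be influenced without measuring its state by letting one of its parameters follow an autonomous signal. We determine what such control can achieve in the Chebyshev hierarchy of ergodic maps $\Phi_N(x,g)$, for every stationary ergodic signal $g_m$ with integrable logarithm. We prove that (i) chaos persists exactly when the geometric mean of the signal lies in the chaotic window of the static map. For odd $N$ we further prove that (ii) inside this window every nonconstant signal gives a smaller Lyapunov exponent than its geometric mean, and (iii) the infimum of the exponent over all signals with a prescribed amplitude distribution is an explicit integral, approached by an explicit protocol. We also show that the square-root law of intermittency survives only under exceptional modulations, and we compute generalized Lyapunov exponents of integer order exactly. As an application, we find that the adaptive law recently proposed by Yahyavi \emph{et al.} leaves the map chaotic at every coupling strength. We give a law, driven by the same auxiliary map, that suppresses chaos beyond an exactly known coupling.
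\end{abstract}

\maketitle

\section{Introduction}

In the intermittent route to chaos, a regular state loses stability and the motion alternates between long quiet episodes and irregular bursts \cite{PM}. If the bifurcation parameter fluctuates, the quiet state is locally stable when its multiplier has negative mean logarithm. Loss of this stability produces on--off intermittency \cite{Platt,Heagy}.

Methods for removing the bursts fall into two groups. Feedback methods stabilize a periodic orbit using measurements of the state \cite{OGY,Pyragas}. Open-loop methods modulate a parameter according to a prescribed signal \cite{Lima}. The latter are easier to implement, but their success is usually assessed numerically, one signal at a time.

The hierarchy of maps with exact invariant measures introduced by Jafarizadeh \emph{et al.} \cite{Jaf} is a natural setting for an analytical assessment. Random compositions were solved when all maps share one invariant density \cite{JafRandom}, and control by a second chaotic map was proposed by Behnia and Akhshani \cite{BA}. Yahyavi, Gholizadeh, Behnia, and Tanatar \cite{Y} recently developed this scheme. For one auxiliary map and one form of coupling, they gave an invariant measure and a closed-form exponent at degree $N=3$, and reported that strong enough coupling eliminates chaos.

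The closest mathematical results concern random Blaschke products, of which the modulated hierarchy is a factor. Their invariant densities are random Poisson kernels under uniform expansion \cite{GQ} or expansion on average \cite{GO1}. Gonz\'alez-Tokman and Oldfield \cite{GO2} proved that an admissible cocycle has a random attracting point inside the unit disk exactly when it is eventually expanding on average. They also gave sufficient conditions for synchronization and located the transition in a class of two-map examples. Their general criterion involves a limit over arbitrarily long compositions, and it does not determine how far a modulation can lower the exponent.

The present work has three aims. The first is an explicit necessary and sufficient condition for suppression, valid for every degree and every ergodic signal. The second, which is our main result, is to solve an optimal control problem: given the distribution of the parameter values, how small can the Lyapunov exponent be made by arranging them in time? The third is to apply these results to the scheme of Ref.~\cite{Y}, whose conclusion has to be corrected, and to replace it by one that provably works.

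Section~\ref{sec:maps} reduces the dynamics to a scalar recursion. Section~\ref{sec:control} states the threshold and the optimal bounds. Section~\ref{sec:stat} treats scaling and generalized exponents, Sec.~\ref{sec:app} contains the application, and Sec.~\ref{sec:end} concludes. The three theorems are proved in Appendices~\ref{app:threshold}--\ref{app:scaling}. All results are analytical.

\section{Ergodic maps with a time-dependent parameter}
\label{sec:maps}

\subsection{Map hierarchy and control signals}

Let $N\ge2$ and let $T_N$ be the Chebyshev polynomial of degree $N$. We study the dynamics on $[0,1]$ given by
\begin{equation}
x_{m+1}=\Phi_N(x_m,g_m),\qquad
\Phi_N(x,g)=\frac{g^2\,T_N^2(\sqrt x)}{1+(g^2-1)\,T_N^2(\sqrt x)} .
\label{eq:map}
\end{equation}
A \emph{signal} is a stationary ergodic sequence $g_m>0$ that does not depend on $x$ and satisfies $\langle|\ln g_m|\rangle<\infty$. Brackets denote the stationary average, and the sequence is extended to negative times in the usual way. Periodic, quasiperiodic, random, and chaotic modulations are all included. We write
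\begin{equation}
a_m=\ln g_m,\qquad \bar a=\langle a\rangle,\qquad b=\ln N,\qquad
W=\begin{cases}(-b,b),&N\text{ odd},\\(-\infty,b),&N\text{ even}.\end{cases}
\end{equation}
The interval $W$ is the chaotic window of the static map. The Lyapunov exponent of the controlled variable is
\begin{equation}
\lambda=\liminf_{n\to\infty}\lambda^{(n)},\qquad
\lambda^{(n)}=\frac1n\ln\left|\frac{\partial x_n}{\partial x_0}\right| .
\end{equation}

\subsection{Exact transport of densities}

Set $x=\cos^2\theta$ and $u=\tan\theta$. Then Eq.~\eqref{eq:map} lifts to
\begin{equation}
u_{m+1}=F_{g_m}(u_m),\qquad F_g(u)=g^{-1}\tan(N\arctan u).
\label{eq:lift}
\end{equation}
In the variable $z=(1+iu)/(1-iu)$ the map $F_1$ is $z\mapsto z^N$. Hence $F_g$ maps the upper half plane holomorphically to itself and preserves its boundary.

The Cauchy law with center $\operatorname{Re}\zeta$ and width $\operatorname{Im}\zeta$ is the harmonic measure seen from $\zeta$. Composition with $F_g$ preserves harmonic functions, so $F_g$ sends the Cauchy law with parameter $\zeta$ to the one with parameter $F_g(\zeta)$. This classical fact \cite{Letac} has been used for other solvable maps \cite{Goto}.

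We take $\zeta=iy$ and use the equivalent variables
\begin{equation}
y=e^s,\qquad r=\frac{1-y}{1+y}=-\tanh\frac s2 .
\end{equation}
The corresponding density of $x$ is
\begin{equation}
\mu_s(x)=\frac{y}{\pi\sqrt{x(1-x)}\,(1-x+y^2x)}=\frac{y\,(1+u^2)^2}{\pi|u|\,(u^2+y^2)} .
\label{eq:mu}
\end{equation}
Since $F_g(iy)=ig^{-1}(1-r^N)/(1+r^N)$, the dynamics carries $\mu_{s_m}$ to $\mu_{s_{m+1}}$, where
\begin{equation}
s_{m+1}=H(s_m)-a_m,\qquad H(s)=\ln\frac{1-r^N}{1+r^N}.
\label{eq:rec}
\end{equation}
For $g_m\ge1$ this is also the magnetization recursion of an Ising model on a layered tree \cite{Lyons}. Differentiation gives
\begin{equation}
H'(s)=\frac{Nr^{N-1}}{1+r^2+\dots+r^{2N-2}},
\end{equation}
so $|H'|<1$ by the arithmetic--geometric mean inequality. For odd $N$, $H$ is odd and increasing. For even $N$, it is even, nonpositive, and increasing on $s\le0$. In both cases
\begin{equation}
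\psi(s)=H(s)-s
\end{equation}
is a decreasing bijection from $\mathbb R$ onto $W$, with $\psi(-\infty)=b$ and $\psi(0)=0$.

\subsection{Lyapunov exponent of the uncontrolled maps}

For a constant parameter $a\in W$, Eq.~\eqref{eq:rec} has the fixed point $\psi^{-1}(a)$. In our variables the known static exponent \cite{Jaf} reads
\begin{equation}
\Lambda(a)=L\big(\psi^{-1}(a)\big),\qquad
L(s)=\ln\frac{N}{1+r^2+\dots+r^{2N-2}}\in(0,b].
\label{eq:L}
\end{equation}
We have $\Lambda(0)=b$, and $\Lambda$ extends continuously by zero to the finite endpoints of $W$. For $N=3$,
\begin{equation}
\Lambda(\ln g)=\ln\frac{3\big[1+g+\sqrt{(3g-1)(3-g)}\,\big]^2}{16\,g}.
\end{equation}

\section{Control via a dynamical parameter: threshold and optimum}
\label{sec:control}

\subsection{Necessary and sufficient condition for suppression}

\begin{theorem}\label{th:threshold}
Let $N\ge2$. The following hold for almost every realization of any signal and Lebesgue-almost every $x_0$.

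(i) If $\bar a\in W$, Eq.~\eqref{eq:rec} has a unique stationary solution $s_m$. The conditional densities $\mu_{s_m}$ define an ergodic invariant measure of the coupled system, and they attract every initial density in $L^1$. The exponents $\lambda^{(n)}$ converge, and the effective parameter $\hat a_m=\psi(s_m)$ satisfies
\begin{equation}
\lambda=\langle\Lambda(\hat a)\rangle>0,\qquad \langle\hat a\rangle=\bar a .
\label{eq:rep}
\end{equation}

(ii) If $\bar a>b$, then $x_n\to1$ exponentially. If $N$ is odd and $\bar a<-b$, then $x_n\to0$ exponentially. In both cases $\lambda^{(n)}\to-2(|\bar a|-b)$.

(iii) If $\bar a$ is an endpoint of $W$, then $\lambda=0$, and $\lambda^{(n)}\to0$ in Lebesgue measure.
\end{theorem}

The multiplier at $x=1$ is $N^2/g^2$, so $\bar a=b$ is the familiar threshold of local stability \cite{Heagy}. Theorem~\ref{th:threshold} shows that this local criterion decides the global dynamics. No waveform can remove chaos by another mechanism, such as stabilizing a cycle or synchronizing the system with the driver.

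\subsection{Sharp bounds and optimal modulation}

Inside the window the value of $\lambda$ depends on the temporal structure of the signal. We fix the distribution of $a_m$ and optimize over this structure. Let $Q(p)$, $0<p<1$, be the quantile function of $a_m$, and define
\begin{equation}
p_-=\max\Big\{p\in[0,1]:\int_0^p(Q+b)\le0\Big\},\qquad
p_+=\min\Big\{p\in[0,1]:\int_p^1(Q-b)\ge0\Big\}.
\end{equation}
Thus $(0,p_-)$ is the largest lower tail with mean $-b$, and $(p_+,1)$ is the largest upper tail with mean $b$. Either may be empty.

\begin{theorem}\label{th:opt}
Let $N$ be odd and $\bar a\in W$. Put
\begin{equation}
\Lambda_{\min}=\int_{p_-}^{p_+}\Lambda\big(Q(p)\big)\,dp
\label{eq:Lmin}
\end{equation}
if $p_-<p_+$, and $\Lambda_{\min}=0$ otherwise. Every signal with quantile function $Q$ satisfies
\begin{equation}
\Lambda_{\min}\le\lambda\le\Lambda(\bar a).
\end{equation}
The upper bound is attained only by a constant signal. The lower bound equals the infimum of $\lambda$ over all signals with quantile function $Q$. The same statements hold for even $N$ if $g_m\ge1$.
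\end{theorem}

The bounds rest on two facts, proved in Appendix~\ref{app:bounds}. The static exponent $\Lambda$ is strictly concave, and the effective parameter fluctuates less than the applied one:
\begin{equation}
\langle\phi(\hat a)\rangle\le\langle\phi(a)\rangle\quad\text{for every convex }\phi .
\label{eq:cx}
\end{equation}

{\it Optimal protocol.---}The infimum is approached by dividing time into long blocks. A value between the quantiles $p_-$ and $p_+$ is held fixed for a whole block. The values in either tail are mixed at random within a block, so that the block sits at an edge of the window. If all $a_m$ lie in $[-b,b]$, the result simplifies to
\begin{equation}
\langle\Lambda(a)\rangle\le\lambda\le\Lambda(\langle a\rangle),
\end{equation}
and slow modulation is optimal.

{\it Example.---}Let $N=3$, and let $g=9$ with probability $\rho$ and $g=1$ otherwise. The system is chaotic exactly when $\rho<1/2$. In that case $p_-=0$, $p_+=1-2\rho$, and $\Lambda_{\min}=(1-2\rho)\ln3$. Averaging the two static exponents would give $(1-3\rho)\ln3$ and wrongly predict suppression for $1/3<\rho<1/2$.

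{\it Minimal control effort.---}For odd $N$, concavity gives $\Lambda(c)\ge b-|c|\ge(b^2-c^2)/2b$ on $[-b,b]$. Equations~\eqref{eq:rep} and \eqref{eq:cx} then imply
\begin{equation}
\lambda\ge\frac{b^2-\bar a^2-\operatorname{Var}(a)}{2b}.
\end{equation}
The distribution on $\{-b,b\}$ with mean $\bar a$ has variance $b^2-\bar a^2$ and $\Lambda_{\min}=0$. At fixed $\bar a\in W$, signals of variance at most $V$ can therefore make $\lambda$ arbitrarily small if and only if $V\ge b^2-\bar a^2$.

\section{Scaling and fluctuations of the controlled dynamics}
\label{sec:stat}

\subsection{Behavior near the intermittency threshold}

As $y\to0$,
\begin{equation}
b-\psi=\tfrac13(N^2-1)y^2+O(y^4),\qquad L=2(N-1)y+O(y^2).
\label{eq:small}
\end{equation}
The static map thus obeys the square-root law $\Lambda(b-\delta)\simeq[12(N-1)\delta/(N+1)]^{1/2}$. Multiplicative noise is known to alter such exponents in stochastic amplitude equations \cite{AMP}. The next result shows that this happens here without any mixing assumption.

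\begin{theorem}\label{th:scaling}
Let $N\ge2$ and $a_m=b-\delta+\xi_m$, where $\xi_m$ is a fixed bounded stationary ergodic sequence with zero mean and $\inf\xi>-b$. For small $\delta>0$,
\begin{equation}
\delta\le\lambda\le\Lambda(b-\delta).
\end{equation}
Moreover, $\lambda=o(\sqrt\delta)$ unless $\xi_m=w_m-w_{m+1}$ for a stationary sequence $w_m$. If such a representation exists with bounded $w$, then $\lambda/\sqrt\delta$ stays between positive constants.
\end{theorem}

The partial sums of $w_m-w_{m+1}$ are bounded in probability. Any modulation whose partial sums diffuse therefore destroys the square-root law, however weak it is.

\subsection{Generalized Lyapunov exponents}

In Ref.~\cite{Y} the average $\langle\log_q|\Phi_N'|\rangle$ is evaluated as $\log_q e^{\lambda}$. For $q\ne1$ the function $t\mapsto\log_qe^t$ is strictly convex or strictly concave, so the two quantities differ by Jensen's inequality. We use instead the moments of the finite-time sensitivity \cite{Benzi}, measured in the angle $\theta$ modulo $\pi$.

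For every sequence $g_m$, every $n$, and $p=1,\dots,N$,
\begin{equation}
\int_0^\pi\left|\frac{\partial\theta_n}{\partial\theta_0}\right|^p\frac{d\theta_0}{\pi}
=\prod_{m=0}^{n-1}N^pP_{p-1}(\cosh a_m),
\label{eq:mom}
\end{equation}
where $P_l$ is the Legendre polynomial. To prove this, differentiate Eq.~\eqref{eq:lift} to obtain
\[
\frac{\partial\theta_1}{\partial\theta_0}=Nh(\theta_1),\qquad h(\theta)=\cosh a_0-\sinh a_0\cos2\theta .
\]
The map $\theta_0\mapsto\theta_1$ is $N$-to-one, so the left side of Eq.~\eqref{eq:mom} equals
\[
N^p\int_0^\pi h(\theta_1)^{p-1}\left|\frac{\partial\theta_n}{\partial\theta_1}\right|^p\frac{d\theta_1}{\pi}.
\]
The first factor contains only harmonics $e^{2ij\theta_1}$ with $|j|\le p-1<N$. The second has period $\pi/N$. The integral therefore factorizes. Laplace's formula gives $P_{p-1}(\cosh a_0)$ for the mean of $h^{p-1}$, and induction on $n$ completes the proof.

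The generalized exponent of order $p$ is thus
\begin{equation}
p\ln N+\langle\ln P_{p-1}(\cosh a)\rangle\ge p\ln N .
\end{equation}
It does not depend on the time ordering, and it stays positive when chaos is suppressed. These moments cannot serve as an order parameter for the control.

\section{Application to control by an auxiliary chaotic map}
\label{sec:app}

\subsection{Persistence of chaos under the adaptive law}

The scheme of Ref.~\cite{Y} is defined, for $\beta>0$ and $\epsilon\ge0$, by
\begin{equation}
\alpha_{m+1}=\Big(\frac{1+\beta}{\beta}\Big)^{2}\frac{\alpha_m}{(1-\alpha_m)^2},\qquad
g_m=\frac{2\eta_m}{1+\eta_m}\sqrt{\frac{\eta_{m+1}}{\eta_m}},\qquad
\eta_m=(1+\epsilon\alpha_m)^2 .
\label{eq:law}
\end{equation}
With $\alpha=u^2$, the auxiliary map is Eq.~\eqref{eq:lift} with degree $2$ and constant parameter $2\beta/(1+\beta)$. It is ergodic, and $u$ has a Cauchy law of width $\beta^{-1/2}$.

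Let $k=\sqrt{\epsilon/\beta}$ and $\operatorname{Re}\zeta>0$. The two factors of $\zeta+\epsilon\alpha=(\sqrt\zeta+i\sqrt\epsilon\,u)(\sqrt\zeta-i\sqrt\epsilon\,u)$ have the same distribution, and the second has no zero in the upper half plane. Poisson's formula at $u=i\beta^{-1/2}$ gives
\begin{equation}
\langle\ln|\zeta+\epsilon\alpha|\rangle=2\ln\big|\sqrt\zeta+k\big| .
\label{eq:poisson}
\end{equation}
In particular $\ln\eta$ is integrable, so the square root in Eq.~\eqref{eq:law} does not contribute to $\bar a$. Using $1+\eta=|1+i+\epsilon\alpha|^2$, we find
\begin{equation}
\bar a=\Big\langle\ln\frac{2\eta}{1+\eta}\Big\rangle=\ln2+4\ln\frac{1+k}{|\sqrt{1+i}+k|}.
\end{equation}
Because $\eta\ge1$, we have $0\le\bar a<\ln2$, which lies in $W$ for every $N\ge2$.

By Theorem~\ref{th:threshold}, \emph{the law \eqref{eq:law} gives $\lambda>0$ for all $N$, $\beta$, and $\epsilon$, and for almost every $(x_0,\alpha_0)$.} The complete suppression reported in Ref.~\cite{Y} is therefore incompatible with the equations that define the coupled map. For $\epsilon>0$ and odd $N$ the law does lower the exponent below $\Lambda(\bar a)$, by Theorem~\ref{th:opt}.

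\subsection{Closed-form exponent for every degree}

The conditional density proposed in Ref.~\cite{Y} is $\mu_{s_m}$ with $s_m=-\frac12\ln\eta_m$. By Eq.~\eqref{eq:rec}, it is carried to $\mu_{s_{m+1}}$ exactly when
\begin{equation}
g_m=G_N(\eta_m)\sqrt{\frac{\eta_{m+1}}{\eta_m}},\qquad G_N(\eta)=\exp\psi\big(-\tfrac12\ln\eta\big).
\label{eq:matched}
\end{equation}
The prefactor in Eq.~\eqref{eq:law} is $G_2$, whereas $N=3$ requires $G_3(\eta)=(3\eta+1)/(\eta+3)$.

To find the exponent for the law \eqref{eq:matched}, use $1+r^2+\dots+r^{2N-2}=\prod_{j=1}^{N-1}|r-e^{i\pi j/N}|^2$. With $c_j=\cot(\pi j/2N)$ this gives
\[
L=\sum_{j=1}^{N-1}\ln\frac{(1+y)^2}{1+c_j^2y^2}.
\]
Inserting $1/y=1+\epsilon\alpha$ and applying Eq.~\eqref{eq:poisson}, we obtain
\begin{equation}
\lambda=4\sum_{j=1}^{N-1}\ln\frac{\sqrt2+k}{|\sqrt{1+ic_j}+k|}.
\end{equation}
For $N=3$ this equals the logarithm of the function $\Gamma(\beta,\epsilon)$ of Ref.~\cite{Y}. That formula is thus correct at $q=1$ once $G_3$ is used.

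The exponent is nevertheless positive for every finite $k$. Indeed, any law of the form \eqref{eq:matched} with integrable $\ln\eta$ has $\bar a=\langle\psi(-\frac12\ln\eta)\rangle\in W$. The condition that makes the invariant density explicit also keeps the system chaotic.

\subsection{A law with an exact suppression threshold}

Let $g_{\rm s}$ be any static parameter in the chaotic window. Keep the auxiliary map of Eq.~\eqref{eq:law} and set
\begin{equation}
g_m=g_{\rm s}\,(1+\epsilon\alpha_m).
\end{equation}
Equation~\eqref{eq:poisson} gives $\bar a=\ln g_{\rm s}+2\ln(1+k)$. The system is therefore chaotic if and only if
\begin{equation}
\epsilon<\epsilon_c=\beta\big(\sqrt{N/g_{\rm s}}-1\big)^2 .
\end{equation}
For $\epsilon>\epsilon_c$ almost every orbit converges to $x=1$, with
\begin{equation}
\lambda=-2\ln\Big[\frac{g_{\rm s}}{N}\big(1+\sqrt{\epsilon/\beta}\,\big)^2\Big].
\end{equation}

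For odd $N$, the law $g_m=g_{\rm s}/(1+\epsilon\alpha_m)$ drives the system to $x=0$ when $\epsilon>\beta(\sqrt{Ng_{\rm s}}-1)^2$. At the working point $N=3$, $g_{\rm s}=0.334$ of Ref.~\cite{Y}, this threshold is about $10^{-6}\beta$. Neither law uses any information about the state.

\section{Summary and conclusions}
\label{sec:end}

In the Chebyshev hierarchy, the geometric mean of an autonomous control signal decides whether chaos persists. For odd degree, fluctuations about a mean in the chaotic window always weaken the chaos but never remove it. Equation~\eqref{eq:Lmin} gives the exact limit of this weakening for every amplitude distribution. The adaptive law of Ref.~\cite{Y} keeps the mean inside the window, while a multiplicative coupling to the same auxiliary map crosses the threshold at a known strength.

The optimal exponent remains open for even $N$ when values $g<1$ are allowed, because the recursion \eqref{eq:rec} is then not monotone.

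We have also not analyzed the microbubble equations of Ref.~\cite{Y}, and our results do not contradict the simulations reported for them. The frequency law used there can be written as
\[
\epsilon_t\dot f=\frac{(f_+-f)(f-f_-)}{(1-f)^2},\qquad f_\pm=3\pm2\sqrt2 .
\]
Every solution with $f(0)>1$ converges to $f_+$. That law is thus asymptotically a fixed retuning of the drive, unlike the persistent modulations considered here.

\appendix

\section{Derivation of the threshold}
\label{app:threshold}

In this appendix we prove Theorem~\ref{th:threshold}. For odd $N$ the symmetry $(x,s,a)\to(1-x,-s,-a)$ exchanges the two edges of $W$, so parts (ii) and (iii) need only be proved at the upper edge.

\subsection{Decomposition of the sensitivity}

Fix a realization of the signal and any solution of Eq.~\eqref{eq:rec}. Draw $x_0$ from $\mu_{s_0}$, and let $\mathrm E$ denote the average over $x_0$. Define
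\[
D_m=\frac{\mu_{s_{m+1}}(x_{m+1})\,|\partial_x\Phi_N(x_m,g_m)|}{\mu_{s_m}(x_m)} .
\]
The Frobenius--Perron equation expresses $\mu_{s_{m+1}}(x_{m+1})$ as a sum of positive terms over preimages. One of these preimages is $x_m$, so $D_m\ge1$.

The ratio $D_m$ is unaffected by changes of coordinate, including the dilation by $g_m$. In the variable $z$ it reads
\[
D_m=\frac{N\,\Pi_{r^N}(z^N)}{\Pi_r(z)},\qquad \Pi_r(z)=\frac{1-r^2}{|1-rz|^2},\qquad r=r(s_m).
\]
Here $z$ has density $\Pi_r$ on the unit circle, and $z^N$ has density $\Pi_{r^N}$. The function $\ln\Pi_r$ is harmonic in the disk, so its mean is its value at $z=r$, namely $-\ln(1-r^2)$. Therefore
\begin{equation}
\mathrm E\ln D_m=\ln\frac{N(1-r^2)}{1-r^{2N}}=L(s_m).
\label{eq:ED}
\end{equation}

The variable $u_n/y_n$ is standard Cauchy. By the Borel--Cantelli lemma, $\ln|u_n|=s_n+O(\ln n)$ for almost every $x_0$. Equation~\eqref{eq:mu} then gives $\ln\mu_{s_n}(x_n)=2|s_n|+O(\ln n)$. The product of the $D_m$ telescopes, and we obtain
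\begin{equation}
n\lambda^{(n)}=\sum_{m<n}\ln D_m-2|s_n|+O(\ln n).
\label{eq:master}
\end{equation}

\subsection{A priori bound}

Given $c<b$, choose $K\ge0$ with $\psi(-K)\ge c$. Consider the solution that starts from $s=0$ at some time $n_0$.

For odd $N$, monotonicity gives $-H(s)\le\max(K,-s)-c$. For even $N$, we have $-H(s)\le\max(K,|s|)-c$, and $H\le0$ gives $s_m\le|a_{m-1}|$. In both cases
\[
-s_{m+1}\le\max\big(-s_m,\,K+|a_{m-1}|\big)+a_m-c .
\]
Iterating, as in Loynes's construction for queues \cite{Loynes}, yields
\begin{equation}
-s_n\le\max_{n_0\le l\le n}\Big[K+|a_{l-1}|+\sum_{j=l}^{n-1}(a_j-c)\Big].
\label{eq:loynes}
\end{equation}
For odd $N$ the term $|a_{l-1}|$ may be omitted.

\subsection{Inside the window}

Choose $\bar a<c<b$. By the ergodic theorem, the right side of Eq.~\eqref{eq:loynes} remains finite as $n_0\to-\infty$. An upper bound on $s_n$ follows from symmetry for odd $N$, and from $s_n\le|a_{n-1}|$ for even $N$. Hence $|s_n|\le Z_n$, where $Z_n$ is finite, stationary, and independent of $n_0$. Fix $Z$ such that $Z_n\le Z$ has positive probability, and call such times good. They occur infinitely often in both time directions.

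{\it Stationary solution.---}The distance between two of these solutions never increases. At a good time it is at most $2Z$, and it contracts by the factor $\max_{|s|\le Z}|H'(s)|<1$. The solutions therefore converge as $n_0\to-\infty$, and the limit $s_m$ is stationary.

{\it Attraction.---}Follow any point of the upper half plane under the maps $F_{g_m}$. By the Schwarz--Pick lemma, its hyperbolic distance from $iy_m$ does not increase. At good times both points thus lie in one fixed hyperbolic ball. On this ball $F_1$ is a uniform strict contraction, and dilations are isometries. So the distance tends to zero, which also proves uniqueness of the stationary solution.

By Harnack's inequality, the ratio of the two corresponding Cauchy densities tends uniformly to one. Mixtures of Cauchy densities are $L^1$-dense among probability densities. Hence the image $f_m$ of any initial density $f_0$ satisfies $\|f_m-\mu_{s_m}\|_1\to0$.

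{\it Ergodicity.---}Let $S$ be an invariant set of the coupled system, and let $S_m\subset[0,1]$ be its section at time $m$. The number $\int_{S_m}\mu_{s_m}$ does not depend on $m$, so it is almost surely a constant $\kappa$. For every density $f_0$ we have $\int_{S_0}f_0=\int_{S_m}f_m\to\kappa$. The indicator of $S_0$ therefore equals $\kappa$ almost everywhere, which forces $\kappa\in\{0,1\}$.

{\it Exponent.---}By Eq.~\eqref{eq:rec},
\begin{equation}
s_n-s_0=\sum_{m<n}(\hat a_m-a_m).
\label{eq:sum}
\end{equation}
Since $\hat a<b$, the ergodic theorem gives $s_n/n\to\langle\hat a\rangle-\bar a\in[-\infty,\infty)$. Stationarity gives $s_n/n\to0$ in probability, so this limit is zero. Birkhoff's theorem for $\ln D_m$, together with Eqs.~\eqref{eq:ED} and \eqref{eq:master}, now proves Eq.~\eqref{eq:rep}.

\subsection{Outside the window and at its edge}

Start from $s_0=0$. Since $\psi<b$, we have $s_n\le\sum_{m<n}(b-a_m)$.

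Suppose $\bar a>b$. Then $s_n\to-\infty$, so $\psi(s_n)\to b$ and $s_n/n\to b-\bar a$. Thus $u_n\to0$ exponentially. Also $\sum_mL(s_m)<\infty$ by Eq.~\eqref{eq:small}, so $\sum_m\ln D_m<\infty$ almost surely. Equation~\eqref{eq:master} gives part (ii).

Suppose $\bar a=b$. Then $s_n\le o(n)$, while Eq.~\eqref{eq:loynes} gives $-s_n\le(b-c)n+o(n)$ for every $c<b$. Hence $s_n=o(n)$, and consequently $\sum_{m<n}[b-\psi(s_m)]=o(n)$.

These summands are positive, and they are bounded away from zero when $s_m$ is bounded below. So for each $M$ the times with $s_m\ge-M$ have density zero, and $\sum_{m<n}L(s_m)=o(n)$. The nonnegative variables $n^{-1}\sum_{m<n}\ln D_m$ therefore tend to zero in mean, and almost everywhere along a subsequence. Equation~\eqref{eq:master} gives part (iii).

\section{Derivation of the bounds on the exponent}
\label{app:bounds}

Here and in Appendix~\ref{app:sharp} we take $N$ odd. For even $N$ and $g_m\ge1$, the stationary solution has $s_m\le0$. Replacing $r^N$ by $r|r|^{N-1}$ then changes nothing along this solution and makes $H$ odd and increasing, so the same proofs apply.

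\subsection{Concavity and the upper bound}

For $s<0$ write $r=e^{-v}$ with $v>0$. Define $A(v)=2v/(e^{2v}-1)$ and $B(v)=v/\sinh v$. Direct differentiation gives
\[
v\frac{dL}{dv}=A(v)-A(Nv),\qquad v\frac{d\psi}{dv}=B(Nv)-B(v)<0,
\]
and hence
\begin{equation}
-\Lambda'(\psi)=\frac{A(v)-A(Nv)}{B(v)-B(Nv)} .
\label{eq:chord}
\end{equation}
Furthermore,
\[
\frac{A'(v)}{B'(v)}=\frac{v-e^{-v}\sinh v}{v\cosh v-\sinh v}
=\frac{\int_0^v(2e^{-t}/t)\,t\sinh t\,dt}{\int_0^vt\sinh t\,dt}.
\]
This is a running weighted mean of the strictly decreasing function $2e^{-t}/t$, so it decreases strictly with $v$. Since $B$ is decreasing, $A$ is a strictly convex function of $B$.

The right side of Eq.~\eqref{eq:chord} is the slope of a chord of this convex function. As $v$ decreases, $\psi$ increases and both ends of the chord move to larger $B$. Thus $\Lambda'$ is strictly decreasing on $(0,b)$. Since $\Lambda$ is even and continuously differentiable on $(-b,b)$, it is strictly concave on $[-b,b]$.

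Jensen's inequality and Eq.~\eqref{eq:rep} give $\lambda\le\Lambda(\bar a)$. Equality requires $\hat a_m$ to be constant. Then $s_m$ is constant, and so is $a_m$.

\subsection{Convex order and the lower bound}

We use a standard equivalence \cite{SS}. For integrable variables $X$ and $Y$ with equal means, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\langle\phi(X)\rangle\le\langle\phi(Y)\rangle$ for all convex $\phi$;
\item[(b)] $\langle(X-c)_+\rangle\le\langle(Y-c)_+\rangle$ for all real $c$;
\item[(c)] the quantile functions satisfy $\int_0^pQ_X\ge\int_0^pQ_Y$ for all $p$.
\end{enumerate}

We verify (b) for $X=\hat a$ and $Y=a$, adapting the positive-part estimate for order-preserving maps \cite{CT}. For $|c|\ge b$ it follows from $|\hat a|<b$ and the equality of means. For $|c|<b$, let $s_c=\psi^{-1}(c)$ and $d_m=(s_c-s_m)_+$. Equation~\eqref{eq:rec} gives
\[
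s_c-s_{m+1}=H(s_c)-H(s_m)+a_m-c .
\]
Because $H$ increases and $\psi$ decreases,
\[
[H(s_c)-H(s_m)]_+=d_m-(\hat a_m-c)_+ .
\]
It follows that
\[
d_{m+1}-d_m\le(a_m-c)_+-(\hat a_m-c)_+ .
\]
Sum over $0\le m<n$, use $d_n\ge0$, and divide by $n$. The ergodic theorem then gives (b), and hence Eq.~\eqref{eq:cx}.

If $p_-\ge p_+$, the lower bound is just $\lambda\ge0$. Suppose $p_-<p_+$. By continuity and $|\bar a|<b$,
\begin{equation}
\int_0^{p_-}(Q+b)=\int_{p_+}^1(Q-b)=0 .
\label{eq:tails}
\end{equation}
The extremality of $p_\pm$ gives $|Q|<b$ on $(p_-,p_+)$. Define $Q_*$ to be $-b$ on $(0,p_-)$, $Q$ on $(p_-,p_+)$, and $b$ on $(p_+,1)$. It is a quantile function with mean $\bar a$.

We claim that $\int_0^pQ_{\hat a}\ge\int_0^pQ_*$ for all $p$. For $p\le p_-$ this holds because $\hat a>-b$. For $p\ge p_+$ it holds because $\hat a<b$ and the means agree. In between, $\int_0^pQ_*=\int_0^pQ$, so it follows from Eq.~\eqref{eq:cx} and (c).

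Both $Q_{\hat a}$ and $Q_*$ take values in $[-b,b]$, where $-\Lambda$ is convex and continuous. Applying (a), we conclude that
\[
\lambda=\langle\Lambda(\hat a)\rangle\ge\int_0^1\Lambda(Q_*)\,dp=\Lambda_{\min}.
\]

\section{Optimality of the block protocol}
\label{app:sharp}

{\it Cells.---}We partition $(0,1)$ into cells of two kinds: sets $I_\pm$ on which $Q$ has mean $\pm b$, and single points. If $p_-<p_+$, take $I_-=(0,p_-)$ and $I_+=(p_+,1)$.

If $p_-\ge p_+$, let $\rho=(b-\bar a)/2b$. Then $\rho\le p_-$ or $\rho\ge p_+$. Equation~\eqref{eq:tails} still holds, and in either case the convexity of $p\mapsto\int_0^pQ$ gives $\int_0^\rho Q\le-b\rho$. On the other hand, the mean of $Q$ over $(1-\rho,1)$ is at least $\bar a>-b$. By continuity, some interval $I_-$ of length $\rho$ has mean exactly $-b$. Its complement $I_+$ has mean $b$.

{\it Signal.---}Divide time into blocks of length $T$, with a uniformly random offset. Independently for each block, select the cell that contains a uniform random point of $(0,1)$. Within the block set $a_m=Q(U_m)$, where the $U_m$ are independent and uniform in the selected cell. This signal is stationary and ergodic, and its quantile function is $Q$.

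Condition on time $0$ being a block boundary, and number the blocks $j=1,2,\dots$ into the past. Let $C_j\in[-b,b]$ be the mean of $Q$ on the cell of block $j$. Then $\langle C\rangle=\bar a$ and $\langle\Lambda(C)\rangle=\Lambda_{\min}$. Let $T\Delta_j$ be the maximum of $|\sum_m(a_m-C_j)|$ over subintervals of block $j$. The law of large numbers in the two cells $I_\pm$ gives $\langle\Delta\rangle\to0$ as $T\to\infty$.

{\it Estimate.---}Apply Eq.~\eqref{eq:loynes} to the stationary solution, with $c=b-\gamma$ and without the term $|a_{l-1}|$. Grouping the sum into blocks gives
\begin{equation}
-\frac{s_0}{T}\le\frac KT+\gamma
+\sup_{l\ge0}\sum_{j=1}^l(C_j-b+2\gamma)
+\sup_{l\ge0}\sum_{j=1}^l(\Delta_j-\gamma).
\end{equation}
The isolated term $\gamma$ accounts for an incomplete block.

By the maximal ergodic inequality, the last supremum is zero except with probability at most $\langle\Delta\rangle/\gamma$. The distribution of the first supremum does not depend on $T$. Since $\langle C\rangle<b$, only an almost surely finite range of $l$ contributes to it for all small $\gamma$. Since $C_j\le b$, it then tends to zero as $\gamma\to0$. Letting $T\to\infty$ and then $\gamma\to0$, and using symmetry for the opposite sign, we find that $s_0/T\to0$ in probability.

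By Eq.~\eqref{eq:sum}, the average of $\hat a_m$ over block $1$ differs from $C_1$ by at most $\Delta_1+|s_0-s_{-T}|/T$. This tends to zero in probability. Concavity and uniform continuity of $\Lambda$ now give
\[
\lambda=\Big\langle\frac1T\sum_{m=-T}^{-1}\Lambda(\hat a_m)\Big\rangle
\le\Big\langle\Lambda\Big(\frac1T\sum_{m=-T}^{-1}\hat a_m\Big)\Big\rangle
\longrightarrow\langle\Lambda(C)\rangle=\Lambda_{\min}.
\]
This completes the proof of Theorem~\ref{th:opt}.

\section{Derivation of the scaling near threshold}
\label{app:scaling}

We prove Theorem~\ref{th:scaling}. For small $\delta$ we have $a_m\ge0$, so $y_m\le1$ and $\hat a_m\ge0$. The upper bound follows from Theorem~\ref{th:opt}. Concavity gives $\Lambda(\hat a)\ge b-\hat a$, and hence $\lambda\ge\delta$.

By Eq.~\eqref{eq:small}, the ratios $(b-\psi)/y^2$ and $L/y$ lie between positive constants on $0<y\le1$. Writing $\asymp$ for such two-sided bounds, Eq.~\eqref{eq:rep} gives
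\[
\langle y^2\rangle\asymp\delta,\qquad \lambda\asymp\langle y\rangle .
\]
The variables $Y_m=y_m/\sqrt\delta$ are thus bounded in $L^2$ as functions of the sequence $\xi$. They satisfy
\[
Y_1=Y_0\,e^{-\xi_0}\,e^{\delta-b+\hat a_0}=Y_0\,e^{-\xi_0}\big[1+O(\delta+y_0^2)\big],
\]
so $\langle|Y_1-Y_0e^{-\xi_0}|\rangle=O(\sqrt\delta)$.

Suppose that $\lambda/\sqrt\delta$ does not tend to zero. Then along a subsequence $Y_0$ has a nonnegative weak limit with positive mean. The time shifts $Y^*_m$ of this limit satisfy $Y^*_{m+1}=Y^*_me^{-\xi_m}$. The event $Y^*_0>0$ is shift invariant, so it has probability one. Setting $w_m=\ln Y^*_m$ gives $\xi_m=w_m-w_{m+1}$.

Conversely, suppose $\xi_m=w_m-w_{m+1}$ with $|w|\le M$, and let $s_c=\psi^{-1}(b-\delta)$. The recursion becomes
\[
s_{m+1}-w_{m+1}=H(s_m)-w_m-\psi(s_c).
\]
For small $\delta$ the strip $|s_m-w_m-s_c|\le M$ lies in $s<0$. It is forward invariant because $H$ increases there and $\psi$ decreases. The stationary solution attracts all others, so it lies in this strip. Hence $y_m\asymp e^{s_c}\asymp\sqrt\delta$, and $\lambda\asymp\sqrt\delta$.

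\end{document}
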